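\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\lra}{\longrightarrow}

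\title{The Abel--Jacobi map of elliptic curves of arbitrary degree
on the cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Serre's construction factors the Abel--Jacobi map of the family of
elliptic curves of degree $d\geq5$ on a general cubic threefold through
a variety $M_d$ of stable rank 2 bundles. It is proved that $M_d$ is the
maximal rationally connected quotient of the family for every $d$. The
general fiber of $M_d$ over the intermediate Jacobian, known to be a
point for $d=5$, is shown to be a fourfold of Kodaira dimension 0 for
$d=6$ and a variety of general type for all $d\geq7$. The case $d=6$
corrects a statement of Voisin.
\end{abstract}
\maketitle

\section*{Introduction}

Clemens and Griffiths \cite{CG} described the intermediate Jacobian $J$
of a cubic threefold $X$ by means of the lines on $X$. Markushevich and
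Tikhomirov \cite[Theorem 5.6]{MT} parametrized it by elliptic quintics.
For general $X$, they factored the Abel--Jacobi map of these curves into
a $\PP^5$-fibration over a moduli space of vector bundles and an \'etale
map from that space to $J$. The second map has degree 1 by
Iliev--Markushevich \cite{IM} and Druel \cite{D}.

It is natural to ask what remains of this picture in higher degree.
Harris, Roth and Starr \cite{HRS2} asked whether the Abel--Jacobi map of
the curves of given degree and genus on $X$ is their maximal rationally
connected (MRC) fibration, and proved that it is up to degree 5. The same
was asserted for elliptic sextics by Voisin \cite[Theorem 2.1]{V}. For
moduli of stable objects in the Kuznetsov component of $X$, a positive
answer is given in \cite{LLPZ}. In the opposite direction, canonical
classes and non-uniruledness of spaces of rational curves on
hypersurfaces are studied in \cite{St}, \cite{dJS}, \cite{Be}.

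We settle the question for elliptic curves of every degree $d\geq5$ on a
general cubic threefold (Theorem \ref{main}). Let $H_d$ be the family of
these curves. Its Abel--Jacobi map factors as
$$
H_d\stackrel{\phi}{\dashrightarrow}M_d
\stackrel{\Psi}{\dashrightarrow}J,
$$
where $\phi$ is Serre's construction. We prove that $\phi$ is always the
MRC fibration. Its fibers are $\PP^5,\PP^3,\PP^1$ for $d=5,6,7$, and
points for $d\geq8$. The general fiber of $\Psi$ is a fourfold of Kodaira
dimension 0 for $d=6$, and it is of general type for every $d\geq7$. Thus
the general fiber of the Abel--Jacobi map is rationally connected only
for $d=5$, uniruled only for $d\leq7$, and of general type for $d\geq8$.

For $d=6$ this contradicts \cite[Theorem 2.1]{V}. The argument given
there uses a second family of rational curves in $H_6$. We explain in
Remark \ref{voisin} that these curves lie in the fibers of $\phi$.

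The virtual canonical class of $H_d$ is given by the Riemann--Roch
theorem, as in \cite{dJS}. The difficulty is that the singularities of
the compactifications of $H_d$ are unknown. We work on an arbitrary
nonsingular model, and bound the length of the obstruction module along
each of its divisors. The bounds come from varying the equation of $X$,
an idea of Clemens and Ein \cite{C}, \cite{E}. The generality of $X$,
also assumed in \cite{MT}, is therefore essential for the proof, and we
make no claim about special cubics.

The paper is organized as follows. Section 1 collects known facts.
Section 2 describes the general curve of $H_d$. Section 3 computes the
canonical class of a nonsingular model. In Section 4, a Bogomolov
inequality is used to treat all $d\geq9$. In Section 5, the obstructions
are compared with the failure of quadratic normality; this settles $d=8$
and gives the estimate needed for $d=6,7$. Section 6 descends the
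resulting pluricanonical forms to $M_d$ and contains the main theorem.

\section{Conventions and known results}

\subsection{}\label{cubic}
We work over $\CC$. Put $V=H^0(\OO_{\PP^4}(1))$ and
$\TT=T_{\PP^4}(-1)$. Let $X=\{F=0\}$ be a general cubic threefold, and
let $F_i$ be the partial derivatives of $F$. We have $c_1(T_X)=2L$ and
$c_2(T_X)=4L^2$, where $L$ is the hyperplane class.

By \cite{CG}, the universal line $\UU$ is a smooth irreducible threefold,
finite of degree 6 over $X$. The lines through a general point span the
tangent hyperplane. The normal bundle of a line is trivial, except for
the lines of the second type. These have normal bundle
$\OO(1)\oplus\OO(-1)$ and sweep out a surface.

\subsection{}\label{hyp}
The hyperplane sections of $X$ are rational surfaces with Du Val
singularities \cite[proof of 2.5]{MT}. Hence the Abel--Jacobi images of
the 1-cycles lying in hyperplanes fill a countable union of subvarieties
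of $J$ of dimension at most 4. Recall that $\dim J=5$.

\subsection{}\label{serre}
Let $C\subset X$ be a smooth nondegenerate elliptic curve of degree $d$.
A nonzero class in $\Ext^1(\II_C(2),\OO_X)=H^0(\omega_C)$ defines an
extension
$$
0\lra\OO_X\stackrel{s}{\lra}\EE(1)\lra\II_C(2)\lra0,
$$
where $\EE$ is a stable bundle with $c_1=0$, $c_2=d-3$. As in
\cite[Sections 2, 5]{MT}, this gives a morphism
$\phi:[C]\mapsto[\EE]$. Every nonzero section of $\EE(1)$ vanishes in
codimension 2. The fiber of $\phi$ is open in $\PP H^0(\EE(1))$, and its
dimension is $h^0(\II_C(2))$.

Write $N_C$ for the normal bundle of $C$ in $X$. The tangent space to the
fiber is the image of
\begin{equation}\label{tangent}
H^0(\II_C(2))\otimes H^0(\omega_C)\lra
H^0(N_C^*(2)\otimes\omega_C)=H^0(N_C),
\end{equation}
where $Q\otimes\sigma\mapsto\sigma\,dQ$. If $\sigma$ is the extension
class and $Q=s\wedge s'$, then $\sigma\,dQ$ is, up to sign, the tangent
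vector given by $s+\varepsilon s'$.

\subsection{}\label{nodal}
We use the smoothing technique of \cite{HH}. For an immersed nodal curve
$C=C'\cup C''$, the bundle $N_C|_{C'}$ consists of the sections of
$N_{C'}$ with at most simple poles at the nodes, in the direction of
$C''$. A section of $N_C$ has a pole on one branch of a node if and only
if it has one on the other. If $H^1(N_C(-1))=0$, then $C$ is unobstructed
and deforms to a smooth embedded curve. Attaching trees of free rational
curves to such a curve keeps it unobstructed, and the nodes can be
smoothed independently.

\section{Elliptic curves of arbitrary degree}

\begin{proposition}\label{Hd}
There is a unique sequence of irreducible components $H_d$, $d\geq5$, of
the Hilbert schemes of smooth elliptic curves of degree $d$ in $X$ with
the following properties: $H_5$ contains the normal quintics, and the
union of a general $C\in H_d$ with a general line meeting it deforms
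into $H_{d+1}$. We have $\dim H_d=2d$. For general $C\in H_d$, the
preimage $\tilde C\subset\UU$ is irreducible, and
$$
H^0(N_C(-1))=H^1(N_C(-1))=0.
$$
\end{proposition}

According to a recent preprint of Feng \cite{F}, there are no other
components. We will not use this fact.

\begin{proof}
Note that $\chi(N_C(-1))=0$. The normal quintics form an irreducible
family \cite[4.5]{MT}. Let $C=C_3\cup l_1\cup l_2$ be a general plane
cubic with two general lines attached at $x_1,x_2$. It spans $\PP^4$, so
$N_C(-1)|_{C_3}=\OO(x_1)\oplus\OO(x_2)$. A section of $N_C(-1)$ is
therefore constant on $C_3$ and has no poles. It vanishes on the lines,
because $N_{l_i}(-1)=\OO(-1)^2$, and hence everywhere.

The curve $\tilde C_3$ is irreducible by Bertini's theorem, and it meets
every component of $\tilde l_i$. So $\tilde C$ is reduced and connected.
The preimage of a general smoothing of $C$ is then connected. It is also
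smooth, the normal bundle being globally generated.

Assume the assertions for $H_d$. Then the lines meeting a general
$C\in H_d$ form an irreducible family. The curve $C$ meets the surface of
lines of the second type transversely. Let $l$ be such a line through a
point of intersection. The tangent plane of the surface corresponds to
$\OO(1)\subset N_l$, so $N_{C\cup l}(-1)|_l=\OO\oplus\OO(-1)$, and the
sections of this bundle have no pole. Hence a section of
$N_{C\cup l}(-1)$ restricts on $C$ to a section of $N_C(-1)$. It vanishes
on $C$, and then on $l$. This defines $H_{d+1}$, and the irreducibility
of the preimage follows as before.
\end{proof}

\begin{proposition}\label{general}
Let $C\in H_d$ be general, and put $h=\gcd(d,4)$.

a) For $d\leq8$, $C$ is a general elliptic curve of $\PP^4$, and $X$ is a
general cubic through it.

b) $H^1(\II_C(2))=0$ for $d\leq7$, and $H^0(\II_C(2))=0$ for $d\geq8$.

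c) $\TT|_C$ is a direct sum of $h$ pairwise non-isomorphic stable bundles
of slope $d/4$.
\end{proposition}

\begin{proof}
General elliptic curves in $\PP^4$ have maximal rank \cite{BE}. So a)
implies b) for $d\leq8$, and b) follows for larger $d$ by
semicontinuity.

For a), it suffices to prove $H^1(\II_{C/\PP^4}(3))=0$, which is known
for $d=5$. Assume a) for some $d\leq7$. Then $C$ is 3-regular and lies on
a quadric $Q$. The section $dQ$ of $N_C^*(2)$ is nonzero, since
$H^0(\OO_C(-1))=0$ and $Q$ is not singular along $C$. Hence $Q$ does not
contain a general line $l\subset X$ meeting $C$, say at $x$. The cubics
through $C$ cut out a base point free subsystem of $|\OO_l(3)(-x)|$. It
contains the pencil $QV$, which has a base point, so it is complete.
Thus $H^1(\II_{C\cup l/\PP^4}(3))=0$, and a) holds for $d+1$.

Property c) is open. A bundle of this type is generated by five sections,
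so it is the pullback of $\TT$ under some map to $\PP^4$. Hence a) implies
c) for $d\leq8$. To pass from $d$ to $d+4$, attach to $C$ at a point $x$ a
general chain of four lines, and smooth the chain to a rational normal
quartic $\Gamma$. Then $C\cup\Gamma$ deforms into $H_{d+4}$ in a family
with smooth total space. On this surface, $\TT\otimes\OO(\Gamma)$ is
trivial along $\Gamma$ and restricts to $\TT|_C(x)$ on $C$. It descends
to the contraction of $\Gamma$, and c) follows by openness.
\end{proof}

\begin{proposition}\label{irred}
The Abel--Jacobi map $\Phi:H_d\to J$ is dominant, and its general fiber
is irreducible.
\end{proposition}

\begin{proof}
We prove the same for the map $\cC_d\to J\times X$ from the universal
curve. For $d=5$, its general fiber is open in $\PP^3$ by \cite{MT},
\cite{IM}.

The curves $C\cup l$ with $C\in H_d$ and a marked point on $l$ form a
variety which lies generically in the smooth locus of the natural partial
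compactification of $\cC_{d+1}$. By induction, this variety dominates
$J\times\UU$ with irreducible general fiber. So the finite part of the
Stein factorization of $\cC_{d+1}\to J\times X$ is $J\times X'$, for an
intermediate covering $\UU\to X'\to X$. A general curve of $H_{d+1}$
lifts to $X'$, and its preimage in $\UU$ is irreducible. Hence $X'=X$.
\end{proof}

\section{The canonical class of a nonsingular model}

\subsection{}\label{base}
From now until Theorem \ref{main}, we assume that $d\geq6$ and that the
coefficients of $F$ are algebraically independent over $\QQ$. Let
$\bar H$ be a nonsingular projective model of $H_d$, and $Y$ a general
fiber of $\Phi:\bar H\to J$.

We denote by $B$ the open set obtained from $\bar H$ by deleting the
preimage of a proper closed subset of $J$ and a closed subset of
codimension at least 2. These subsets will be enlarged finitely many
times without mention. Divisor classes lie in $\Pic(B)\otimes\QQ$, and
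$\alpha\geq\beta$ means that $\alpha-\beta$ is effective. Such relations
restrict to $Y$. If a number $x=x_b$ is attached to each prime divisor
$b\subset B$, we write $[x]=\sum x_bb$.

\subsection{}\label{model}
Let $R$ be the local ring of $b$, with uniformizer $t$ and fraction field
$K$. Take the minimal regular model over $R$ of the generic curve, and
blow up the base points of its rational map to $X$. We call $b$
{\em simple} if the geometric special fiber is now integral, or is the
reduced union of a smooth elliptic curve and one exceptional curve which
maps isomorphically onto a line. If $b$ is not simple, we go on blowing
up the singular points of the reduced fiber which are not nodes, until
none is left.

These models define a family $\pi:S\to B$ with $S$ nonsingular, and a map
$f:S\to X$. Let $\Delta=[\delta]$ be the reduced sum of the non-simple
divisors. We may assume that $\pi^{-1}\Delta$ has normal crossings, and
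that every $b$ with singular fiber $S_b$ dominates $J$. By \ref{hyp}, we
may also assume that every $f(S_b)$ spans $\PP^4$. We omit $f^*$ from the
notation and put
$$
\omega=\omega_{S/B},\qquad\lambda=c_1(\pi_*\omega),\qquad
\eta=\pi_*(L^2).
$$
The class $\eta$ comes from the hyperplane class of the Chow variety, so
it is big on $Y$.

In local computations we pass to the strict henselization of $R$. Then
$H^i(\GG)$ denotes cohomology over $R$, $h^1(\GG)$ is the length of
$H^1(\GG)$, and $\sigma$ is a generator of $H^0(\omega)$. We attach to $b$
the following invariants:
\begin{itemize}
\item $e$ and $\mu$, the Euler number and the multiplicity of the
minimal fiber;
\item $s=1$ for the Kodaira types $I_j^*,II^*,III^*,IV^*$, and $s=0$
otherwise;
\item $m_i=LE_i$, where the $E_i$ are the total transforms of the
exceptional curves;
\item $n$, the number of centers of blowups which are smooth points of
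the reduced fiber; each of them has $m_i\geq1$;
\item $w=LW$, where $W=\sum E_i+(1-1/\mu)S_b$ is the divisor of $\sigma$;
\item $k=-w$ if $b$ is simple, and $k=e-s+w-n$ otherwise;
\item $\theta=\sum\bar m_i(4-\bar m_i)$, where $\bar m_i\in\{0,1,2,3\}$
is the residue of $m_i$ modulo 4.
\end{itemize}
Kodaira's formulas give $12\lambda=[e]$ and
$\pi_*(L\omega)=d\lambda+[w]$. For a sheaf $\GG$ of rank $r$ on $S$, put
\begin{equation}\label{RR}
\chi(\GG):=c_1(R\pi_*\GG)
=\pi_*\bigl(\ch_2\GG-\tfrac12c_1(\GG)\,\omega\bigr)+r\lambda.
\end{equation}
For a {\em vertical} sheaf, that is, one supported over divisors of $B$,
the coefficients of $\chi$ are the usual Euler characteristics.

\subsection{}
Let $N$ be the cokernel of
$$
T_S(-\log\pi^{-1}\Delta)\lra T_X\oplus\pi^*T_B(-\log\Delta),
$$
and define $N_\PP$ in the same way with $\PP^4$ in place of $X$. There
are exact sequences
\begin{gather}
0\lra T_{S/B}\lra T_X\lra N\lra\OO_{\mathrm{Crit}}\lra0,\label{N1}\\
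0\lra N\lra N_\PP\lra\OO(3L)\lra0.\label{N2}
\end{gather}
Here $T_{S/B}=\omega^{-1}\bigl(\sum(S_b-S_{b,\mathrm{red}})\bigr)$, and
$\mathrm{Crit}$ is the critical scheme of $\pi$ outside $\Delta$. Its
length over a simple $b$ is $e+w$.

The natural map $T_B(-\log\Delta)\to\pi_*N$ is generically bijective. Let
$a$ be the length of its cokernel at $b$. Let $q$ be the length of the
obstruction module $\cQ=H^1(N)$.

\begin{proposition}\label{canonical}
We have
$$
-\chi(N)=2\eta+(d-14)\lambda+[k],\qquad K_B=-\chi(N)+[a-q-\delta].
$$
\end{proposition}

\begin{proof}
On the minimal model, the square of the reduced fiber is $-2s$, so
$\chi(T_{S/B})=\lambda-[s]$. Blowing up a point of multiplicity $j$ of
the reduced fiber twists $T_{S/B}$ by $(j-2)E$, and lowers $\chi$ by
$(j-2)(j-3)/2$. As $j\leq3$, we get $\chi(T_{S/B})=\lambda-[s+n]$ on $S$.
Moreover, $\chi(T_X)=-2\eta-(d-3)\lambda-[w]$. The first formula now
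follows from (\ref{N1}) and $12\lambda=[e]$. The second one follows from
the definitions of $a$ and $q$.
\end{proof}

Our task is to bound $q$. All the bounds rest on the next lemma.

\begin{lemma}\label{vary}
The connecting map $\partial:H^0(3L)\to\cQ$ of (\ref{N2}) vanishes on
$\Sym^3V$.
\end{lemma}

\begin{proof}
Spread out $(S,B,\Delta,f)$ over a smooth variety defined over
$\bar\QQ$. By the assumption on $F$, this variety dominates $\Sym^3V$,
and we may take it smooth over $\Sym^3V$. So every deformation
$F+\varepsilon G$ is accompanied by a first order deformation of
$(S,B,\Delta,f)$ preserving the normal crossings. The deformation of
$(B,\Delta)$ is locally trivial. We obtain, locally over $B$, a section
of $N_\PP$ whose image in $\OO(3L)$ is $-G$.
\end{proof}

\begin{lemma}\label{colength}
Let $L'$ be a $\pi$-nef divisor of degree $d$ on the fibers. Then
$\sigma H^0(L')$ has colength $L'W-h^1(L')$ in $H^0(\omega(L'))$. For a
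direct summand $U\subset H^0(L')$, the cokernel of
$H^1(-L')\to U^*\otimes H^1(\OO)$ is isomorphic to the torsion of
$H^0(\omega(L'))/\sigma U$.
\end{lemma}

\begin{proof}
The relative Kawamata--Viehweg theorem gives $H^1(\omega(L'))=0$, and the
first assertion follows from (\ref{RR}). The second follows from relative
duality, since $H^1(\OO)$ is free.
\end{proof}

The following is a form of Bogomolov's inequality.

\begin{lemma}\label{bog}
Let $\GG$ be torsion free of rank $r$ on $S$. Assume that the
endomorphism algebra of its generic fiber is semisimple of dimension
$h'$. For any integers $k_i\equiv-c_1(\GG)E_i\pmod r$, we have
$$
\disc\GG:=\pi_*(c_1^2-2r\ch_2)(\GG)\geq
(r^2-h')\lambda+\Bigl[\sum k_i(r-k_i)\Bigr].
$$
In particular, by Proposition \ref{general} c) for $\GG=\TT$,
\begin{equation}\label{bogT}
5\eta\geq(16-h)\lambda+[\theta].
\end{equation}
\end{lemma}

\begin{proof}
Passing to the double dual does not increase $\disc$, and twisting does
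not change it. Let $E_i$ be the last exceptional curve, and twist so that
$c_1(\GG)E_i=-k_i$. Let $\GG_0$ be the double dual of the direct image of
$\GG$ under the contraction of $E_i$. Then $\chi(\GG_0)\geq\chi(\GG)$,
and (\ref{RR}) gives $\disc\GG\geq\disc\GG_0+k_i(r-k_i)b$.

We may thus assume that $S$ is minimal and $\GG$ is locally free. Put
$\mathcal A=\GG\otimes\GG^*$. By relative duality,
$$
r^2\lambda-\disc\GG=\chi(\mathcal A)\leq
c_1(\pi_*\mathcal A)+c_1(\pi_*(\mathcal A\otimes\omega)).
$$
The trace pairing of these two direct images takes values in
$\pi_*\omega$ and is generically perfect. So the right hand side is at
most $h'\lambda$.
\end{proof}

We call $b$ {\em good} if it is simple and $f$ embeds $S_b$, and
{\em bad} otherwise.

\begin{lemma}\label{double}
On $Y$, the class $(d-6)(\eta-3\lambda)$ is numerically equivalent to a
$\QQ$-divisor supported on the bad divisors.
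\end{lemma}

\begin{proof}
Let $\cC\subset X\times Y$ be the closure of the universal curve. Its
class has no component in $H^3(X)\otimes H^1(Y)$, because $\Phi|_Y$ is
constant. Hence the direct image of $\cC^2$ in $H^2(Y,\QQ)$ is
$\frac{2d}3\eta$. Off the bad divisors, $\cC=S$ has normal bundle $N$,
and
$$
\pi_*c_2(N)=\pi_*(4L^2+2L\omega+\omega^2-\mathrm{Crit})
=4\eta+(2d-12)\lambda.
$$
The difference of the two classes is $\frac23(d-6)(\eta-3\lambda)$.
\end{proof}

\section{Curves of degree at least 9}

\begin{proposition}\label{nine}
If $d\geq9$, then $15K_B\geq\eta$. Hence $Y$ is of general type.
\end{proposition}

We need two auxiliary results.

\begin{lemma}\label{tame}
Let $b$ be simple with $S_b=C_0\cup l$, and assume $a=0$. Then $H^0(N)$
generates $N$ at the generic point of $C_0$.
\end{lemma}

\begin{proof}
Near $b$, the sheaf $N$ is flat over $B$ and $T_B=\pi_*N$. So the
Kodaira--Spencer map is injective, and $b$ parametrizes a
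$(2d-1)$-dimensional family of maps. There are finitely many lines
through each point, so the maps $g:C_0\to X$ depend on at least
$2(d-1)=2LC_0$ parameters. Their images depend on at least 3 parameters,
as $b$ dominates $J$. It suffices to show that these images cover $X$.

Otherwise they sweep out a surface. Let $\Sigma$ be its resolution. The
normal sheaf of a general $g$ in $\Sigma$ is nonspecial, so
$-K_\Sigma C_0\geq2LC_0$. On the other hand, $H^1(K_\Sigma+L)=0$, and
restriction to a hyperplane section gives
$h^0(K_\Sigma+2L)\geq L^2-1\geq2$. The curves $g(C_0)$ are not contained
in the members of a pencil, so $(K_\Sigma+2L)C_0>0$. This is a
contradiction.
\end{proof}

\subsection{}
Put $r_1=0$ for the divisors of Lemma \ref{tame}. For all other divisors,
put $r_i=m_i$ if $m_i\leq2$, and $r_i=1$ if $m_i\geq3$. Define
$$
L'=L+\sum r_iE_i,\qquad w'=L'W.
$$
The function $m_i\mapsto m_i-r_i$ is monotone and superadditive, so it
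preserves the proximity inequalities. Hence $L'$ is $\pi$-nef.

Call a vertical sheaf {\em positive} if, locally over $B$, it is a
successive extension of quotients of $\pi$-nef line bundles. For a
vertical divisor $Z$ and $z_i=ZE_i$, we have
\begin{equation}\label{hodge}
Z\omega=\sum z_i,\qquad Z^2\leq-\sum z_i^2.
\end{equation}
So $\chi(\OO_Z)\geq0$ for effective $Z$, and $\chi(\GG)\geq0$ for every
positive $\GG$.

\begin{lemma}\label{filtr}
The sheaf $N$ has a filtration whose graded pieces are positive sheaves,
a vertical quotient $T$ of $\TT^*\oplus\TT^*$, and a rank 2 quotient $N'$
of $\pi^*\pi_*N$ with $\pi_*N'(-L')=0$. Moreover,
\begin{equation}\label{five}
5h^1(N')\leq h^1(N'(-L'))+3\epsilon,\qquad
\epsilon:=\max(0,w'-d+5).
\end{equation}
\end{lemma}

\begin{proof}
Let $N_1$ be the image of $\pi^*\pi_*N\to N$, and $N'$ its quotient by
its largest positive subsheaf. By Proposition \ref{Hd}, $N/N_1$ is
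vertical and $\pi_*N'(-L')$ is torsion. The latter sheaf vanishes, since
a section would generate a positive subsheaf of $N'$.

By Lemma \ref{vary}, the evaluation map $\Sym^3V\otimes\OO\to\OO(3L)$
lifts, near $b$, to a map into $N_\PP$. The kernel of the evaluation map
is a quotient of $\TT^*\otimes\Sym^2V$, and it maps to $N$. The cokernel
of this map to $N$ is a quotient of $N_\PP$. Let $T_1$ be the image in
$N/N_1$. Since $T_{\PP^4}$ is globally generated, $(N/N_1)/T_1$ is
positive.

At the generic point of a component of $S_b$ not contracted by $f$, the
sheaf $N$ is free of rank 2. So $T_1$ has at most two generators there.
Hence two general quadrics define a map $\TT^*\oplus\TT^*\to T_1$ which
is onto at all these points. Let $T$ be its image. The bundle $\TT^*$ is
trivial on the support of $T_1/T$, so $T_1/T$ is positive.

By (\ref{N1}), three general sections generate $N'$ at the generic point
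of every component of $S_b$. Thus $H^1(\OO)^3\to H^1(N')$ is onto. By
Lemma \ref{colength}, the $d$ elementary divisors of
$\sigma H^0(L')\subset H^0(\omega(L'))$ have sum at most $w'$. The five
smallest have sum at most $\epsilon$. Let $U\subset H^0(L')$ be the
corresponding summand. The cokernel of
$H^1(N'(-L'))\to U^*\otimes H^1(N')$ is a quotient of three copies of the
cokernel in Lemma \ref{colength}. This proves (\ref{five}).
\end{proof}

\subsubsection*{Proof of Proposition \ref{nine}}
The function $\Lambda(\GG)=5\chi(\GG)-\chi(\GG(-L'))$ is additive. On a
vertical sheaf it equals $4\chi(\GG)+L'c_1(\GG)$, so it is nonnegative on
positive sheaves.

Put $a'=a$ for simple $b$, and $a'=0$ otherwise. Near a simple $b$, the
sheaf $N$ is torsion free and $\pi_*N'=\pi_*N$. The map
$T_B(-\log\Delta)\to\pi_*N'$ and Lemma \ref{filtr} give
\begin{equation}\label{start}
5(K_B+\Delta)\geq-\Lambda(N')+[5a'-3\epsilon]
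\geq-\Lambda(N)+\Lambda(T)+[5a'-3\epsilon].
\end{equation}
We have $c_1(N)=2L+\omega-\sum(S_b-S_{b,\mathrm{red}})$. Since $L'$ is
$\pi$-nef, (\ref{RR}) yields
$$
\Lambda(N)\leq4\chi(N)+\eta+\Bigl[\sum r_i^2\Bigr].
$$

Next put $Z=c_1(T)$ and $z_i=ZE_i$. The kernel of
$\TT^*\oplus\TT^*\to T$ has discriminant
$$
20\eta+16\chi(T)+[4LZ+Z^2+8Z\omega].
$$
Apply Lemma \ref{bog} to it, with $r=8$ and $h'=4h$. By (\ref{hodge}), we
obtain
\begin{gather*}
\Lambda(T)\geq-5\eta+(16-h)\lambda-\Bigl[\sum\psi_i\Bigr],\\
\psi_i=(2-r_i)z_i-\tfrac14z_i^2-\tfrac14k_i(8-k_i),
\end{gather*}
for any integers $k_i\equiv2m_i+z_i\pmod8$.

If $m_i\geq3$, take $0\leq k_i<8$; then $\psi_i\leq1$. Otherwise take
$k_i=2m_i+z_i$; then $\psi_i=m_i^2-4m_i+(m_i-r_i)z_i$. For the divisors
of Lemma \ref{tame}, $Z$ is a multiple of $l$, so $z_1\leq0$ and
$\psi_1\leq-3$.

Substitute these estimates and Proposition \ref{canonical} into
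(\ref{start}), and use one third of (\ref{bogT}). The result is
\begin{gather*}
5K_B\geq\tfrac13\eta+\bigl(4d-40-h+\tfrac13(16-h)\bigr)\lambda+[\gamma],\\
\gamma=4k+\tfrac13\theta-\sum(r_i^2+\psi_i)+5a'-3\epsilon-5\delta.
\end{gather*}
The coefficient of the effective class $\lambda$ is 0 for $d=9$ and is
positive for $d\geq10$. It remains to check that $\gamma\geq0$.

This is clear for integral fibers. For the other simple fibers,
$\gamma\geq-4+1+3=0$ if $a=0$, and $\gamma\geq-4+1+2+5$ if $a>0$.

Let $b$ be non-simple. Then $\gamma+3\epsilon+5$ is the sum of $4(e-s)$,
of $4d(1-1/\mu)$, and of one term for each blowup. This term is at least
$$
0,\quad3,\quad\tfrac{16}3,\quad4m_i-6
\qquad\text{for}\qquad m_i=0,\quad1,\quad2,\quad\geq3.
$$
The sum is at least 5. Indeed, either $e-s\geq2$, or $\mu>1$, or $e=1$
and there is a base point, or $\sum m_i\geq2$. Comparing term by term,
the sum is also at least $3w'$. If $\epsilon>0$, then
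$3w'=3\epsilon+3(d-5)$. So $\gamma\geq0$ in all cases.\qed

\section{Quadrics and curves of degree at most 8}

\subsection{}\label{quadrics}
Put $A_j=H^0(jL)$ and $p=h^1(2L)$. As $f(S_b)$ spans $\PP^4$, the module
$V\otimes R$ is a direct summand of $A_1$. Let $\II$ and $\cP$ be the
kernel and the cokernel of $\Sym^2V\otimes\OO_B\to\pi_*\OO(2L)$. We use
the same letters for their stalks at $b$, and denote by $\tau$ the length
of the torsion of $\cP$. By (\ref{RR}) and Proposition \ref{canonical},
\begin{align}
c_1(\cP)-c_1(\II)&=2\eta-(d-1)\lambda+[p-w],\label{PI}\\
K_B&=c_1(\cP)-c_1(\II)+(2d-15)\lambda\label{KP}\\
&\qquad+[k+w-\delta+a-q-p].\nonumber
\end{align}

Choose general $h_1,h_2\in V$. By Lemma \ref{vary}, the formula
$x\mapsto(\partial(h_1x),\partial(h_2x))$ defines a map $\cP\to\cQ^2$.
Let $c$ be the length of its cokernel. Write
$H^1(\TT)=\bigoplus R/t^{y_i}$ with $y_1\geq y_2\geq\dots$, and put
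$$
y=\sum y_i,\qquad
\rho=k+w-\delta-\tfrac18(3w-\theta)\leq k+w-\delta.
$$

\begin{lemma}\label{local}
a) $y+p\leq w$ and $c+p\leq2y-y_1$.

b) If $b$ is simple, then $c=p=y_3=\rho=0$.

c) If $b$ is not simple, then $\rho>0$. Moreover, either $\rho\geq y+p$,
or $b$ is {\em exceptional} in the following sense: $p=0$, $y\geq2$,
$\rho\geq y-1$, the number $j$ of nonzero $y_i$ is at most 3, and
$$
\dim\cP/t\cP\geq2(d-j)-\binom{6-j}2.
$$
\end{lemma}

\begin{proof}
a) By the Euler sequence and Lemma \ref{colength}, $H^1(\TT)$ is
isomorphic to the torsion of $H^0(\omega(L))/\sigma(V\otimes R)$. This
torsion embeds in $H^0(\omega(L))/\sigma A_1$, whose length is
$w-h^1(L)\leq w-p$.

The map $A_2\to\cQ^2$ factors through $H^1(N(-L))$. From (\ref{N2}) and
the Koszul sequence $0\to N(-L)\to N^2\to N(L)\to0$ we get
\begin{equation}\label{cp}
c+p\leq h^1(N_\PP(-L))+h^1(N(L))\leq y+h^1(T_X(L)).
\end{equation}
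A general $v\in V^*$ is a section of $\TT$. The formula
$u\mapsto dF(v)u-dF(u)v$ defines a map $\TT/\OO v\to T_X(L)$, which is
onto outside a horizontal divisor. Since $V^*\otimes H^1(\OO)$ generates
$H^1(\TT)$, we obtain $h^1(T_X(L))\leq y-y_1$.

b) Here $w\leq1$ and $\rho=0$. By a) and (\ref{cp}), it remains to show
that $H^1(N_\PP(-L))=0$ when $y=w=1$. Then $S_b=C_0\cup l$, and some
linear form $x$ vanishes on $C_0$ but not on $l$. The dual of $H^1(\TT)$
is generated by $\sigma\,dx:\TT\to\omega/t\omega$. We must show that this
map does not come from a map $\psi$ on $N_\PP(-L)$.

At the node, choose coordinates and trivializations with $t=uv$,
$\sigma=u$, $x=v$. The relations $f_u+v\partial_t=f_v+u\partial_t=0$ in
$N_\PP$ would give $v\psi(\partial_t)\equiv0$ and
$u\psi(\partial_t)\equiv-u$ modulo $uv$. This is impossible.

c) Here $\rho=w+e-s-1+\frac18(5w+\theta-8n)$. Every base point, as well
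as a multiple fiber, contributes at least 8 to $5w+\theta$. If $w=0$,
then $e-s\geq2$. So $\rho\geq\max(w,1)$, unless $e=0$, $\mu=1$ and all
the centers are smooth points of the fiber. In that case
$\rho\geq w-1\geq1$, and $S_b$ is reduced, with a smooth elliptic
component $C_0$.

It remains to consider such a fiber with $y+p=w$. Then the embedding in
a) is an isomorphism. Compare the socles: every element of $A_1/tA_1$
vanishing on $C_0$ is a linear form, and these forms make up a space of
dimension $j$. So $f(C_0)$ spans a $\PP^{4-j}$, and
$h^0(C_0,L)\geq d-j\geq2$. Hence $LC_0\geq d-j$, $j\leq3$ and $p=0$.
Finally, $A_2\to H^0(C_0,2L)$ is onto, which gives the bound for
$\cP/t\cP$.
\end{proof}

\begin{proposition}\label{sixseven}
Let $d=6$ or $7$. Then
$$
K_B+c_1(\II)+(15-2d)\lambda=[g],\qquad g=\tau+k+w-\delta+a-q-p.
$$
We have $g\geq0$ for all $b$. If $d=7$ and $b$ is bad, then $g>0$.
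\end{proposition}

\begin{proof}
The sheaf $\cP$ is torsion, so the formula follows from (\ref{KP}), and
$2q\leq\tau+c$. Thus $2g\geq\tau+2\rho-c-2p$.

For simple $b$, this gives $2g\geq\tau$. If $\tau=0$, then $b$ is good,
because $2L$ is very ample on $S_b$. For non-simple $b$, we get
$$
2g\geq\tau+2(\rho-y-p)+y_1+p.
$$
This is positive if $\rho\geq y+p$, since $\rho>0$. If $b$ is exceptional,
then $2g\geq\tau+y_1-2$. For $j=1$ we have $y_1\geq2$ and
$\tau\geq2d-12$. For $j\geq2$ we have $y_1\geq1$ and $\tau\geq2$.
\end{proof}

\subsection{}\label{nu}
For the rest of this section, $d=8$. Then $\II=0$ and
$\cP=R\oplus\bigoplus R/t^{t_i}$, with $t_1\geq t_2\geq\dots$. Let
$\alpha:A_2\to R$ be the projection to the free summand. We claim that
the pairing
\begin{equation}\label{pairing}
(V\otimes R)\times\bigl(A_1/(V\otimes R)\bigr)\lra R,\qquad
(x,x')\mapsto\alpha(xx')
\end{equation}
has rank 3.

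Otherwise, for general $C$, the quadratic form $\alpha$ on
$H^0(\OO_C(1))$ has a kernel of dimension at least 3. This kernel is the
space of sections of the extension of $\OO_C(1)$ by $\OO_C(-1)$ with
class $\alpha$. So the extension has a line subbundle $\OO_C(1)(-\xi)$ of
degree at least 3, and $\alpha$ factors through $H^0(\OO_\xi(2))$. A
scheme $\xi$ of length at most 5 imposing dependent conditions on
quadrics has a collinear subscheme of length 4. But a general elliptic
octic in $\PP^4$ has no 4-secant line, since the collinearity of four
points imposes 6 conditions.

We denote by $\nu$ the sum of the three elementary divisors of
(\ref{pairing}).

\begin{lemma}\label{eightlocal}
$8q\leq4\tau+2(t_1+t_2)+\frac53\nu+2y_3+4c$.
\end{lemma}

\begin{proof}
Let $u_0$ be the least integer such that $t^{u_0}$ annihilates
$\partial(VA_2)$. The map $\cP\to\cQ^2$ factors through
$\cP/t^{u_0}\cP$, so
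\begin{equation}\label{u0}
2q\leq\tau+u_0+c.
\end{equation}
We view a homomorphism $\beta:\cQ\to K/R$ as a functional on $A_3$. It
vanishes on $\Sym^3V$ and on all the $F_iA_1$. For $x\in V\otimes R$,
multiplication by $x$ gives $x\beta\in\Hom(\cP,K/R)$. Choose $\beta$ such
that the module $V\beta$ of these elements has exponent $u_0$. In a
suitable basis $x_0,\dots,x_4$ of $V\otimes R$,
$$
V\beta=\bigoplus Rx_i\beta,\qquad Rx_i\beta\simeq R/t^{u_i},\qquad
u_0\geq u_1\geq\dots
$$
Since $\Hom(\cP,K/R)=(K/R)\alpha\oplus\bigoplus R/t^{t_i}$, we have
$u_1\leq t_1$ and $u_2\leq t_2$. The lemma will follow from (\ref{u0})
and the inequalities
\begin{equation}\label{three}
u_0-u_1\leq y_3,\qquad3(u_0-t_1)\leq\nu,\qquad2(u_1-t_2)\leq\nu.
\end{equation}

The functional $t^{u_1}\beta$ vanishes on $x_iA_2$ for $i\geq1$. As the
$F_i$ have no common zero, they span all quadrics modulo
$x_1,\dots,x_4$. So $t^{u_1}x_0\beta$ vanishes on $VA_1$. Now $A_2/VA_1$
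embeds in $H^1(\TT^*(L))=H^1(\bigwedge^3\TT)$. The latter module is a
quotient of $\bigwedge^3H^1(\TT)$, which is annihilated by $t^{y_3}$.
This gives the first inequality.

If $u_0>t_1$, then $t^{t_1}x_0\beta$ is a unit multiple of
$t^{t_1-u_0}\alpha$, and it vanishes on $VA_1$. So (\ref{pairing}) is
divisible by $t^{u_0-t_1}$. This gives the second inequality.

Suppose that $m=u_1-t_2>0$, and put $\beta'=t^{t_2}\beta$. The module
$V\beta'$ contains $(R/t^m)^2$ and lies in
$(K/R)\alpha\oplus R/t^{t_1-t_2}$. So it contains $t^{-m}\alpha$. The
functional $\beta'$ vanishes on $x_iA_2$ for $i\geq2$. On the line
$x_2=x_3=x_4=0$ of the special fiber, the $F_i$ span at least a pencil of
quadrics. Hence the submodule of $\Hom(A_1,K/R)$ generated by
$\Sym^2V\cdot\beta'$ is cyclic. It contains $V\cdot t^{-m}\alpha$, so two
elementary divisors of (\ref{pairing}) are at least $m$. This gives the
third inequality.
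\end{proof}

\begin{proposition}\label{eight}
If $d=8$, then $Y$ is of general type.
\end{proposition}

\begin{proof}
Put $\zeta=c_1(\cP/\mathrm{torsion})+\lambda$. By (\ref{PI}),
$\zeta=2\eta-6\lambda+[p-w-\tau]$. The third exterior power of
(\ref{pairing}) shows that $3(\zeta-\lambda)\geq c_1(\pi_*\OO(L))+[\nu]$.
By (\ref{RR}), this gives
\begin{equation}\label{zeta}
6\zeta\geq\eta+[2\nu-w+2p].
\end{equation}
Since $p\leq w$, it follows that $11\eta\geq36\lambda$. So
$\eta-3\lambda\geq\eta/12$ is big on $Y$.

Add $2\zeta$ to both sides of (\ref{zeta}), and use (\ref{bogT}) and
(\ref{KP}). We get
$$
8K_B\geq[\gamma],\qquad\gamma=6\tau+2\nu+8\rho-8q-4p.
$$
By Lemma \ref{double}, it suffices to prove that $\gamma\geq0$, with
strict inequality for bad $b$. Lemma \ref{eightlocal} gives
$$
\gamma\geq2(\tau-t_1-t_2)+\tfrac13\nu+8\rho-4(c+p)-2y_3.
$$

Let $b$ be non-simple, and apply Lemma \ref{local}. If $\rho\geq y+p$,
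then $\gamma\geq8(\rho-y)+2y_1>0$. If $b$ is exceptional, then
$$
\gamma\geq2(\tau-t_1-t_2)+(4y_1-2y_3)-8.
$$
For $j=1,2,3$, the first term is at least $2,6,8$ and the second is at
least $8,4,2$. So $\gamma>0$.

Let $b$ be simple. Then $\gamma\geq0$. If $\gamma=0$, then $\nu=0$,
$\tau=t_1+t_2$, and (\ref{u0}), (\ref{three}) are equalities. Hence
$u_0=t_1=t_2$ and $\cQ^2\simeq(R/t^{u_0})^3$. This forces $u_0=\tau=0$.
If $f$ failed to embed a subscheme $\xi\subset S_b$ of length 2, then
$\alpha$ modulo $t$ would factor through $H^0(\xi,2L)$. The pairing would
have rank at most 2 modulo $t$, contrary to $\nu=0$. So $b$ is good.
\end{proof}

\section{The Abel--Jacobi map on the moduli of vector bundles}

\subsection{}
Let $M_d$ be the closure of $\phi(H_d)$ in the moduli space
$M_X(2;0,d-3)$. The map $\Phi$ is constant on the fibers of $\phi$, so
$\Phi=\Psi\circ\phi$ for a rational map $\Psi:M_d\dashrightarrow J$.

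Assume $d=6$ or $7$. Let $\bar M$ be a nonsingular projective model of
$M_d$, and $Z$ a general fiber of $\bar M\to J$. We choose $\bar H$ so
that its maps to $\bar M$ and to the Chow variety are morphisms, and so
that the geometric generic fiber of $\phi$ is $\PP H^0(\EE(1))$.

Let $T_\phi\subset T_B$ be the kernel of $d\phi$. By (\ref{tangent}), the
sheaves $T_\phi$ and $\II\otimes\pi_*\omega$ coincide generically. We
call $b$ {\em adapted} if $\II\otimes\pi_*\omega\subset T_\phi$ at $b$.

\begin{lemma}\label{adapted}
The divisors dominating $\bar M$ are adapted. For a suitable $\bar H$,
every prime divisor $D\subset\bar M$ dominating $J$ is the image of an
adapted divisor $b_D$, at whose generic point $\phi$ is smooth.
\end{lemma}

\begin{proof}
Consider a Serre extension of $\II_\cC(2)$ by $\OO$ over a discrete
valuation ring $R$, where $\cC$ is flat over $R$. Assume that it does not
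split on the special fiber. Then its class $\sigma_s$ generates
$H^0(\omega_\cC)$, so $H^0(\omega)\subset R\sigma_s$. Every $Q\in\II$
lifts to a section $s'$ of $\EE(1)$. By \ref{serre},
$\II\otimes H^0(\omega)$ consists of regular tangent vectors to
$\PP H^0(\EE(1))$ along $s$. Applied to a constant family of stable
bundles, this proves the first assertion.

Now let $R$ be the strict henselization of $\OO_{\bar M,D}$. The Brauer
group of its fraction field is trivial, so the generic fiber of $\phi$
contains a smooth curve defined over that field. Let $\cC\subset X_R$ be
its closure, and $\EE(1)$ the extension given by a generator of
$H^0(\omega_\cC)$. It does not split on the special fiber $X_0$, so
$\Hom(\EE(1)|_{X_0},\OO)=0$.

Let $b_D$ be the special fiber of $\PP H^0(\EE(1))$. Having a torsion
free cokernel is an open condition on a section of $\EE(1)|_{X_0}$. So
the first paragraph applies at the generic point of $b_D$. For all but
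finitely many $D$, the divisor $b_D$ is the preimage of $D$. We extract
the remaining ones by blowing up $\bar H$.
\end{proof}

\subsection{}\label{form}
Put $\cL=\det(T_B/T_\phi)^*$. By Proposition \ref{sixseven}, a power
$\cL^m$ has a rational section $\Omega$ with divisor $m[g+j]$. Here $j$
is the order at $b$ of the rational map
$\det(\II\otimes\pi_*\omega)\dashrightarrow\det T_\phi$. It is
nonnegative for adapted $b$.

On the generic fiber of $\phi$, the bundle $\cL=\phi^*K_{\bar M}$ is
trivial, and $\Omega$ has no poles. So $g=0$ for the divisors dominating
$\bar M$, and $\Omega$ is the pullback of a rational $m$-canonical form
on $\bar M$. The order of this form along $D$ is the order of $\Omega$
along $b_D$. Therefore
\begin{equation}\label{KZ}
K_Z\geq\sum g_{b_D}D|_Z\geq0.
\end{equation}

\begin{proposition}\label{seven}
If $d=7$, then $Z$ is of general type.
\end{proposition}

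\begin{proof}
A general $C$ lies on a unique quadric $Q$, and $Q$ depends only on
$\EE$. Projection from the vertex shows that the elliptic septics lying
on a quadric of rank 4, resp.\ 3, and meeting its vertex depend on at
most 33, resp.\ 32 parameters. All septics depend on 35. So $Q$ is smooth
along $C$, by Proposition \ref{general}. The same is true of $X\cap Q$,
since $C$ is cut out by cubics. Hence $C$ moves only in a pencil on
$X\cap Q$, and the map $\EE\mapsto Q$ is generically finite.

We may assume that this map is a morphism on $\bar M$. It defines a big
class $A$, and by (\ref{PI}),
$$
\phi^*A=-c_1(\II)=2(\eta-3\lambda)+[p-w-\tau].
$$
By Lemma \ref{double}, $\phi^*A|_Y$ is numerically equivalent to a
divisor $\Gamma$ in which the good divisors have coefficients at most 0.
The divisors dominating $\bar M$ have $g=0$, so they are good. They do
not occur in $\Gamma$, since $\Gamma$ has degree 0 on the fibers of
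$\phi$.

As $\Pic^0(Y)=\Pic^0(Z)$, we conclude that $\Gamma=\phi^*A'$ for a
$\QQ$-divisor $A'$ numerically equivalent to $A|_Z$. A component of
$D|_Z$ has a positive coefficient in $A'$ only if $b_D$ is bad, and then
$g_{b_D}>0$. By (\ref{KZ}), $K_Z\geq\varepsilon A'$ for some
$\varepsilon>0$.
\end{proof}

\begin{proposition}\label{six}
If $d=6$, then $\kappa(Z)=0$.
\end{proposition}

\begin{proof}
By (\ref{KZ}), $\kappa(Z)\geq0$. We will show that $g=j=0$ for every $b$
which dominates $J$ and is not contracted in the Chow variety. Then the
divisor of $\Omega|_Y$ is exceptional, so $\kappa(Y,\cL)=0$. Since
$\phi^*K_{\bar M}\subset\cL$, the result follows.

Let $C$ be the cycle corresponding to a general point of such a $b$. It
is connected and nondegenerate, its components have geometric genus at
most 1, and it depends on 11 parameters.

An integral curve $C'\subset X$ of degree $d'\leq5$ and geometric genus
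at most 1 depends on at most $2d'$ parameters. In case of equality, the
general such curve is smooth, $N_{C'}$ is globally generated, and for
$d'\geq3$ we have $H^1(N_{C'}(-x-x'))=0$ for all $x,x'\in C'$. This
follows from \cite{CS} for rational curves, and from \cite{HRS1} and
Proposition \ref{Hd} for smooth elliptic ones. The singular curves of
genus 1 in this range are quintics in hyperplane sections, with at most
9 parameters. In particular, $C$ is reduced.

Suppose that $C$ is reducible. Starting from any component, add the
others one at a time. Each incidence costs a parameter. So there are
exactly two components, both general in their families, and they meet
transversely at one point. As $p_a(C)\geq1$, one of them is elliptic. If
it is a plane cubic, the Abel--Jacobi image of $C$ is that of a twisted
cubic. If it is a quartic, the image is that of a difference of two
lines. Neither is general in $J$. So $C$ is the union of a normal quintic
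and a line. As the quintic is cut out by quadrics, $H^1(\II_C(2))=0$.

Suppose that $C$ is integral, so that $1\leq p_a(C)\leq2$ by
Castelnuovo's bound. A general hyperplane section of $C$ consists of six
points on a twisted cubic. Its ideal is generated by the three quadrics
of the cubic and one more quadric. Assume that all four lift to $C$. Then
$C$ is arithmetically Cohen--Macaulay. The $2\times3$ matrix of the
twisted cubic gives the linear relations of the canonical module, so it
lifts too. Its minors define a cubic surface $\Sigma$, and
$I_C=I_\Sigma+(Q)$. Writing $F\equiv xQ$ modulo $I_\Sigma$, we see that
$C$ is residual in $X\cap\Sigma$ to a cycle in a hyperplane. This
contradicts \ref{hyp}. So $h^0(\II_C(2))\leq3$. Since
$h^0(\OO_C(2))=13-p_a(C)$, we get $p_a(C)=1$ and $H^1(\II_C(2))=0$.

In both cases $H^1(\II_{C/\PP^4}(3))=H^1(T_{\PP^4}|_C)=0$. So the variety
of pairs $(C,X)$ and its universal curve are smooth along $C$. By generic
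smoothness, $H^1(N_C)=0$, and the universal curve over the Hilbert scheme
of $X$ is smooth along $C$. Hence this family coincides with $S\to B$ at
$b$. Thus $b$ is simple, $a=q=p=\tau=0$, and $g=0$. Finally,
(\ref{tangent}) is injective for $C$, since no quadric is singular along
a nondegenerate curve. So $j=0$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a general cubic threefold and $d\geq5$. Let $H_d$ be the
family of elliptic curves of degree $d$ defined in Proposition \ref{Hd},
$\Phi:H_d\to J$ its Abel--Jacobi map, and $\phi:H_d\dashrightarrow M_d$
the map given by Serre's construction. Then:

(i) $\Phi=\Psi\circ\phi$, where $\Psi:M_d\dashrightarrow J$ is dominant
with irreducible general fiber $Z_d$. The general fiber of $\phi$ is open
in $\PP^{15-2d}$ for $d\leq7$, and $\phi$ is birational for $d\geq8$.

(ii) $Z_5$ is a point, $Z_6$ is a fourfold of Kodaira dimension 0, and
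$Z_d$ is of general type for every $d\geq7$. We have $\dim Z_7=8$, and
$\dim Z_d=2d-5$ for $d\geq8$.

(iii) $\phi$ is the MRC fibration of $H_d$. The general fiber of $\Phi$
is rationally connected if and only if $d=5$, and it is of general type
if and only if $d\geq8$.
\end{theorem}

\begin{proof}
(i) This follows from \ref{serre} and Propositions \ref{general},
\ref{irred}.

(ii) The case $d=5$ is due to \cite{MT} and \cite{IM}. If the
coefficients of $F$ are algebraically independent, the other cases are
Propositions \ref{six}, \ref{seven}, \ref{eight} and \ref{nine}. The
varieties $Z_d$ have a smooth projective model over an open subset of the
relative intermediate Jacobian. By the invariance of plurigenera
\cite{Si}, the assertion holds for general $X$.

(iii) A rational curve in a nonsingular projective model of $M_d$ lies in
a fiber of $\Psi$. So $M_d$ is not uniruled, by (ii). The general fiber
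of $\phi$ is rational, and the assertion follows.
\end{proof}

\begin{remark}\label{voisin}
We compare the case $d=6$ with \cite[Section 2]{V}. There, the rational
connectedness of the general fiber of $\Phi$ is deduced from a lemma
asserting that the divisor of sextics with a trisecant line in $X$
dominates the MRC quotient. As noted in loc.\ cit., this divisor does not
dominate $M_6$. The lemma is derived from a second family of rational
curves $R_\Gamma\subset H_6$. Here $\Gamma\subset X$ is a general
rational sextic, and $R_\Gamma$ consists of the curves residual to
$\Gamma$ in the pencil of quartic scrolls having $\Gamma$ as a section.

These rational curves are contracted by $\phi$. Let $(u:v)$ be
coordinates on $\Gamma$. The map
$V\otimes\langle u,v\rangle\to H^0(\OO_{\PP^1}(7))$ has a kernel of
dimension 2, spanned by $ux_1+vx_2$ and $ux_3+vx_4$, say. On each scroll,
these are sections of bidegree $(3,1)$ which vanish on the curve $\Gamma$
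of bidegree $(4,1)$. So they vanish identically. Hence all the scrolls
lie in the quadric $Q=\{x_1x_4=x_2x_3\}$, and $R_\Gamma$ is an elliptic
pencil on the K3 surface $X\cap Q$. Such a pencil is a line in a fiber
$\PP^3$ of $\phi$.
\end{remark}

\end{document}
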